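\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Par}{\mathrm{Par}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Nr}{\mathrm{Nrd}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\co}{\chi^{\mathrm{orb}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
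\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bs}{\backslash}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}

\begin{document}

\title[Euler-Poincar\'e characteristics of arithmetic complexes]
{On the Euler-Poincar\'e characteristic of arithmetic simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be the unit group of an order in a central simple algebra over a global function field. We give a formula for the Euler-Poincar\'e characteristic of the quotient of the Bruhat-Tits building by $\G$, with no restriction on the field, the algebra or the order. It comes from a general formula for $S$-arithmetic groups, which need not be cocompact. For hereditary orders in division algebras of any degree we also count the simplices of the quotient according to their stabilizers.
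\end{abstract}

\maketitle

\section{Introduction}

In this article we remove the hypotheses from Papikian's formula \cite[Thm.~3.13]{Pap} for the Euler-Poincar\'e characteristic of arithmetic quotients of Bruhat-Tits buildings. The main difficulty is to dispense with the compactness of the quotient.

Let $F$ be a global function field of characteristic $p$ with constant field $\F_q$. Fix a place $\infty$, and let $A$ be the ring of elements of $F$ regular away from $\infty$. Let $D$ be a central simple $F$-algebra of dimension $n^2$, let $\La$ be an $A$-order in $D$, and let $\cB$ be the Bruhat-Tits building of $(D\otimes F_\infty)^\times$. The quotient of $\cB$ by $\G:=\La^\times$ is finite only when $D$ is a division algebra. Its rational homology is always finite dimensional, however, and this defines $\chi(\G\bs\cB)$. Papikian determined this number, and the number of orbits of simplices with each non-central stabilizer, when $A=\F_q[T]$, $D$ is a division algebra split at $\infty$, $\La$ is maximal, and $n$ is prime. He observed that his formula fails for $n=4$.

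We compute $\chi(\G\bs\cB)$ for all $F$, $\infty$, $n$, $D$ and $\La$ (Theorem \ref{thmMain}). The answer is a finite sum of products of zeta values and local factors. In general each local factor is a finite sum of inverse volumes. For hereditary orders we evaluate these factors, and $\#\mathrm{Pic}(A)\cdot\chi(\G\bs\cB)$ becomes a coefficient of an explicit product
$$
\prod_{d\geq 1}\Big(1-\sum_{k\geq 1}\omega(d,k)\prod_{x}W_x(d,k)\,u^{dk}\Big)^{-N_d}.
$$
Here $N_d$ counts irreducible polynomials over $\F_q$, $\omega(d,k)$ is made of values of the zeta function of $\F_{q^d}F$, and $W_x(d,k)$ is made of $q$-factorials. When $D$ is a division algebra and $\La$ is hereditary, we also find the number of orbits of simplices of each dimension with each stabilizer (Theorem \ref{thmStab}).

Theorem \ref{thmMain} is deduced from a statement about any $S$-arithmetic subgroup $\G$ of any reductive $F$-group $G$ whose derived group has fundamental group of order prime to $p$ (Theorem \ref{thmGen}):
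\begin{equation}\label{eqIntro}
\sum_i(-1)^i\dim H_i(\G,\Q)=\sum_{(\gamma,Q)}\co(\G[\gamma,Q]).
\end{equation}
The sum is over the conjugacy classes of pairs consisting of an element $\gamma\in\G$ of finite order prime to $p$ and a parabolic subgroup $Q$ of its connected centralizer. Each term is the orbifold Euler characteristic of the group which $\G$ induces on the reductive quotient of $Q$. Without the condition on $p$ the formula is false (Remark \ref{remSharp}).

The closest earlier results for compact quotients are the following. Wei and Yu \cite{WY} computed the class numbers of hereditary orders when $D\otimes F_\infty$ is a division algebra, so that $\cB$ is a point. Our polynomials $W_x$ are a version of their local factors, and Theorem \ref{thmStab} follows their strategy. Deligne and Flicker \cite{DF} counted the automorphic representations of $\GL_n$ which are twists of the Steinberg representation at two or more given places and unramified elsewhere. This corresponds to maximal orders in algebras which are split or division at each place. For non-compact quotients there are the results on subgroups of $\GL_2$ in \cite[II.2.9]{SerreTrees} and \cite{GN}, and Laumon's trace formula for $\GL_n$ \cite{Laumon}. Recently Alvarado and Bravo \cite{AB} treated $S$-arithmetic subgroups of $\SL_2$ whose torsion is $p$-primary. In characteristic zero, the analogues of (\ref{eqIntro}) are the formulas of Brown \cite{Brown}, Arthur \cite{Arthur}, and Goresky, Kottwitz and MacPherson \cite{GKM}.

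A non-cocompact $\G$ has no torsion-free subgroup of finite index, so the method of \cite{Pap} is not available. We use two other ingredients. The first is that the locus in the building where a congruence subgroup does not act freely has the homotopy type of the Tits building of $G$. This idea goes back to Serre \cite{SerreTrees} and Quillen \cite{Grayson}, and the statement was proved for principal congruence subgroups of $\GL_n$ by B\"ockle and Chinthalagiri Venkata \cite{BC}. We prove it for general $G$, on the fixed set of each torsion element. The second is the vanishing theorem of Cheeger and Gromov \cite{CG} for $L^2$-Betti numbers, which disposes of most of the Tits building.

\subsection*{Notation}

We keep the following symbols for the whole paper.

\vspace{0.1in}

$F_x$, $\cO_x$ = the completion of $F$ at a place $x$, and its valuation ring.

$q_x=q^{\deg(x)}$ = the cardinality of the residue field at $x$.

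$\pi$ = a uniformizer of $F_\infty$.

$\A$, $\A_f$ = the adeles of $F$, and the adeles away from $\infty$.

$[m]_z=(z-1)(z^2-1)\cdots(z^m-1)$, with $[0]_z=1$.

$\Par(m)$ = the set of sequences $\bp=(p_1,\dots,p_\ell)$ of positive integers with sum $m$.

$\ell(\bp)$ = the number of terms of $\bp$.

\section{Arithmetic groups and buildings}

In this section $S$ is a finite non-empty set of places, $G$ is a connected reductive group over $F$, and $\G\subset G(F)$ is an $S$-arithmetic subgroup. Algebraic subgroups are defined over $F$, and we write $\G\cap H$ for $\G\cap H(F)$. A reductive group counts as a parabolic subgroup of itself. For a parabolic subgroup $P$, let $U_P$ be its unipotent radical, let $M_P=P/U_P$, and let $a(P)$ be the dimension of the maximal split central torus of $M_P$.

We will use the following standard facts; see \cite{Harder69}, \cite{Conrad} for the finiteness statements.
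\begin{itemize}
\item For an algebraic subgroup $H$, the group $\G\cap H$ is $S$-arithmetic in $H$.
\item The group $\G[P]:=(\G\cap P)/(\G\cap U_P)$ is $S$-arithmetic in $M_P$, and $\G\cap U_P$ is infinite if $P\neq G$.
\item There are finitely many $\G$-conjugacy classes of parabolic subgroups.
\item If $G$ is semisimple, then $\G$ is a lattice in $\prod_{x\in S}G(F_x)$.
\item A $p$-subgroup of $G(F)$, i.e., a subgroup whose elements have $p$-power order, is nilpotent and locally finite (Kolchin's theorem).
\end{itemize}

\subsection{Orbifold Euler characteristic}

Let $C$ be a group and $\cN C$ its von Neumann algebra. Every $\cN C$-module has a dimension in $[0,\infty]$, which is additive in exact sequences and in arbitrary direct sums. The $L^2$-Betti numbers $\beta_i(C)=\dim H_i(C,\cN C)$ have the following properties; see \cite[Thms.~6.7, 6.29, 6.54, 7.2]{Luck}.
\begin{enumerate}
\item[(L1)] If $C'\subset C$, then $\dim H_i(C',\cN C)=\beta_i(C')$.
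\item[(L2)] If $C'$ has finite index, then $\beta_i(C')=[C:C']\beta_i(C)$. In particular, a finite group has $\beta_0(C)=1/\#C$ and $\beta_i(C)=0$ for $i>0$.
\item[(L3)] (Cheeger-Gromov) If $C$ has an infinite amenable normal subgroup, then all $\beta_i(C)$ vanish.
\end{enumerate}
When $\sum\beta_i(C)<\infty$, put $\co(C)=\sum(-1)^i\beta_i(C)$.

By a \emph{$C$-complex} we mean a finite dimensional CW-complex whose cells are permuted by $C$, such that the stabilizer $C_s$ of each cell $s$ fixes $s$ pointwise. Let $Y\subset X$ be $C$-complexes with finite stabilizers. By (L1), (L2) and additivity,
\begin{equation}\label{eqOrb}
\sum_{s\in C\bs(X-Y)}\frac{(-1)^{\dim s}}{\#C_s}=\sum_i(-1)^i\dim H_i^C(X,Y;\cN C)
\end{equation}
whenever the left side converges absolutely. If $X$ is contractible and $Y$ is empty, the right side is $\co(C)$.

\begin{lem}\label{lemX}
There is a simplicial $\G$-complex $X$ with finite stabilizers such that $\sum_{s\in\G\bs X}1/\#\G_s<\infty$ and $X^V$ is contractible for every finite subgroup $V\subset\G$. In particular, $\co(\G)$ is defined.
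\end{lem}
\begin{proof}
By the unit theorem, the image $\Theta$ of $\G$ in the torus $G/G^\der$ is finitely generated. So $\G$ acts by translations on $\Theta\otimes\R$, preserving a tiling by cubes with finitely many orbits. The kernel of this action contains $\G\cap G^\der$ with finite index. Let $X$ be the barycentric subdivision of the product of $\Theta\otimes\R$ and the Bruhat-Tits buildings of $G^\der(F_x)$, $x\in S$. The stabilizers are finite and the sum converges because $\G\cap G^\der$ is a lattice. The set $X^V$ is convex, and it is non-empty by the Bruhat-Tits fixed point theorem.
\end{proof}

For semisimple $G$, formula (\ref{eqOrb}) shows that $\co(\G)$ is the covolume of $\G$ for Serre's Euler-Poincar\'e measure \cite{SerreCGD}.

\subsection{The Tits building}

From now on we assume
\begin{equation}\label{eqStar}
\text{the simply connected covering $G^{\mathrm{sc}}\to G^\der$ has degree prime to $p$.}
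\end{equation}
Each $M_P$ inherits this property, since its coroot lattice is a direct summand of that of $G$. Let $\cT$ be the Tits building of $G$ over $F$. Its simplices are the proper parabolic subgroups. The simplex $P$ has stabilizer $P(F)$ and dimension $r(P)-1$, where $r(P):=a(P)-a(G)$.

\begin{lem}\label{lemContr}
If a subgroup $W\subset G(F)$ has a finite normal $p$-subgroup $V\neq1$, then $\cT^W$ is contractible.
\end{lem}
\begin{proof}
A torus has no points of order $p$, so $V\subset G^\der(F)$. Let $J$ be the kernel of the covering in (\ref{eqStar}). Both $J(F)$ and $H^1(F,J)$ are killed by an integer prime to $p$. Hence $V$ lifts to a finite $p$-subgroup of $G^{\mathrm{sc}}(F)$.

Gille \cite[Thm.~2]{Gille} proved that, when $[F:F^p]\leq p$, every unipotent subgroup of $G^{\mathrm{sc}}(F)$ lies in the unipotent radical of a parabolic subgroup. Thus $V\subset U_P$ for some $P$. By the theorem of Borel and Tits \cite[2.5, 3.1]{BT}, one can then choose $P$ so that it also contains the normalizer of $V$. This $P$ is a simplex of $\cT^W$.

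A parabolic subgroup opposite to $P$ meets $U_P$ trivially, so it does not contain $W$. Hence the convex set $\cT^W$ contains no antipode of the barycenter of $P$, and it contracts to that point along geodesics; cf. \cite[\S2]{SerreCR}.
\end{proof}

Fix $X$ as in Lemma \ref{lemX}. Fix also a normal subgroup $\G'\subset\G$ of finite index whose finite subgroups are $p$-groups. For example, $\G$ preserves an $\cO_x$-lattice in a faithful representation of $G(F_x)$ for any $x\notin S$, and we may take the kernel of its action on the reduction of this lattice. Let $Y\subset X$ be the subcomplex of simplices $s$ with $\G'_s\neq1$. If $s\notin Y$, then $\#\G_s\leq[\G:\G']$. By the convergence in Lemma \ref{lemX}, \emph{$X-Y$ consists of finitely many $\G$-orbits of simplices}.

\begin{prop}\label{propTits}
Let $\gamma\in\G$ have finite order, and let $C$ be its centralizer in $\G$. Then $Y^\gamma$ and $\cT^\gamma$ are connected by a chain of $C$-equivariant maps which are homotopy equivalences.
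\end{prop}
\begin{proof}
We regard complexes as posets of simplices. Let $\cU$ be the poset of non-trivial finite subgroups of $\G'$ normalized by $\gamma$. For $Z=Y$ and for $Z=\cT$ consider
$$
\{(V,s)\in\cU\times Z^\gamma\mid V\text{ fixes }s\}.
$$
This subposet is $C$-stable and closed under passing to smaller elements. By \cite[Prop.~1.7]{Quillen}, its two projections are homotopy equivalences provided that their fibres are contractible.

The fibre over $V$ is $X^{V\langle\gamma\rangle}$ or $\cT^{V\langle\gamma\rangle}$. These are contractible by Lemmas \ref{lemX} and \ref{lemContr}. The fibre over $s\in Y^\gamma$ has a largest element, namely $\G'_s$.

The fibre over $P\in\cT^\gamma$ is the poset $\cU_P$ of members of $\cU$ contained in $P$. Let $\cU'_P$ be the poset of all non-trivial $p$-subgroups of $\G'\cap P$ normalized by $\gamma$. By local finiteness, the members of $\cU_P$ contained in a given member of $\cU'_P$ form a non-empty directed set. Hence $\cU_P\to\cU'_P$ is a homotopy equivalence \cite[Prop.~1.6]{Quillen}. Finally, $N=\G'\cap U_P$ belongs to $\cU'_P$, and the inclusions $V\subset VN\supset N$ contract $\cU'_P$ to $N$.
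\end{proof}

\subsection{The Euler-Poincar\'e characteristic}

An element $\gamma\in G(F)$ is \emph{$p$-regular} if its order is finite and prime to $p$. It is then semisimple, and the identity component $G_\gamma$ of its centralizer is a reductive subgroup of maximal rank containing $\gamma$. Suppose $\gamma$ lies in a parabolic subgroup $P$, with image $\bar\gamma$ in $M_P$. Then $\gamma$ lies in a maximal torus of $P$, and the root groups of this torus show the following.
\begin{enumerate}
\item[(P)] $P\cap G_\gamma$ is a parabolic subgroup of $G_\gamma$. Its unipotent radical is the centralizer of $\gamma$ in $U_P$, and its reductive quotient is $(M_P)_{\bar\gamma}$.
\end{enumerate}

\begin{defn}
A \emph{$\G$-pair} $(\gamma,Q)$ consists of a $p$-regular $\gamma\in\G$ and a parabolic subgroup $Q$ of $G_\gamma$. Note that $\gamma\in Q$. The group $\G$ acts on $\G$-pairs by conjugation. We denote by $\G[\gamma,Q]$ the stabilizer of $(\gamma,Q)$ modulo its normal subgroup $\G\cap U_Q$.
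\end{defn}

The $S$-arithmetic subgroup $(\G\cap Q)/(\G\cap U_Q)$ of $M_Q$ has finite index in $\G[\gamma,Q]$, so $\co(\G[\gamma,Q])$ is defined. The two groups coincide if the centralizer of $\gamma$ in $G$ is connected.

\begin{lem}\label{lemCone}
Let $(\gamma,Q)$ be a $\G$-pair. Only finitely many parabolic subgroups $P$ of $G$ contain $Q$, and
$$
\sum_{P\supset Q}(-1)^{r(P)}=
\begin{cases}(-1)^{a(G_\gamma)-a(G)}&\text{if }Q=G_\gamma,\\ 0&\text{otherwise.}\end{cases}
$$
\end{lem}
\begin{proof}
Let $L$ be a Levi subgroup of $Q$, and $T\subset L$ a maximal torus. Let $\fa$ be the real vector space spanned by the cocharacters of the maximal split central torus of $L$. The roots of $T$ in $G$ cut $\fa$ into finitely many relatively open cones. To each cone corresponds the parabolic subgroup $P\supset L$ whose roots are those which are non-negative on the cone.

Conversely, let $P\supset L$ be parabolic. Since the roots of $L$ form a symmetric set, the Levi subgroup $M\supset T$ of $P$ contains $L$. So the split central torus of $M$ lies in that of $L$. The chamber of $P$ in the cocharacter space of this torus is therefore one of our cones, and it has dimension $a(P)$.

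We have $P\supset Q$ if and only if this cone lies in the closed chamber of $Q$ in $\fa$. That chamber is isomorphic to $\R^{a(G_\gamma)}\times[0,\infty)^{a(Q)-a(G_\gamma)}$. Now take Euler characteristics with compact support; that of $[0,\infty)$ is zero.
\end{proof}

\begin{lem}\label{lemLift}
Let $P$ be a parabolic subgroup of $G$. Projection to $M_P$ gives a bijection $(\gamma,Q)\mapsto(\bar\gamma,\bar Q)$ from the $(\G\cap P)$-classes of $\G$-pairs with $Q\subset P$ to the conjugacy classes of $\G[P]$-pairs. The group $\G[P][\bar\gamma,\bar Q]$ is isomorphic to the stabilizer of $(\gamma,Q)$ in $\G\cap P$ modulo $\G\cap U_Q$.
\end{lem}
\begin{proof}
Let $\bar\gamma\in\G[P]$ be $p$-regular. The group $N=\G\cap U_P$ is a locally finite $p$-group, so the preimage of $\langle\bar\gamma\rangle$ in $\G\cap P$ is locally finite. By the Schur-Zassenhaus theorem, $\bar\gamma$ has a $p$-regular lift $\gamma$, and any two such lifts are $N$-conjugate. It follows that the centralizer of $\gamma$ in $\G\cap P$ maps onto the centralizer of $\bar\gamma$ in $\G[P]$.

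By (P), the map $Q\mapsto\bar Q$ is a bijection from the parabolic subgroups of $G_\gamma$ contained in $P$ to the parabolic subgroups of $(M_P)_{\bar\gamma}$. It is compatible with the actions of the two centralizers. Moreover, $U_Q$ is the full preimage of $U_{\bar Q}$ in the centralizer of $\gamma$ in $P$. Both claims follow.
\end{proof}

\begin{thm}\label{thmGen}
Assume (\ref{eqStar}). Then $H_*(\G,\Q)$ is finite dimensional, and its Euler-Poincar\'e characteristic is
$$
\chi(\G)=\sum_{(\gamma,Q)}\co(\G[\gamma,Q]).
$$
The sum is over the conjugacy classes of $\G$-pairs, and has finitely many non-zero terms.
\end{thm}
\begin{proof}
By induction on $\dim G$, we may assume the theorem for $\G[P]$ whenever $P\neq G$. We will compute in two ways the finite sum
$$
\epsilon=\sum_{s\in\G\bs(X-Y)}(-1)^{\dim s}.
$$

Let $\gamma\in\G$ have finite order and centralizer $C$. Since $X^\gamma$ is contractible, Proposition \ref{propTits} shows that the chain complex of $(X^\gamma,Y^\gamma)$ is quasi-isomorphic over $\Z[C]$ to the augmented chain complex of $\cT^\gamma$, shifted by one. For each $C$-module $B$ we obtain a spectral sequence
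\begin{equation}\label{eqSS}
E^1_{ij}=\bigoplus_{P}H_j(C\cap P,B)\ \Longrightarrow\ H^C_{i+j}(X^\gamma,Y^\gamma;B).
\end{equation}
Here $P$ runs through the $C$-classes of parabolic subgroups containing $\gamma$ with $r(P)=i$. The column $i=0$ corresponds to $P=G$.

\emph{Step 1.} Take $\gamma=1$ and $B=\Q$. The abutment is finite dimensional, with Euler-Poincar\'e characteristic $\epsilon$. As $\G\cap U_P$ is locally finite, $H_*(\G\cap P,\Q)=H_*(\G[P],\Q)$. So the columns $i>0$ are finite dimensional by induction. Hence so is the column $i=0$, and
\begin{equation}\label{eqFirst}
\epsilon=\sum_{P\bmod\G}(-1)^{r(P)}\chi(\G[P]).
\end{equation}

\emph{Step 2.} In a finite group $\G_s$, the reciprocals of the orders of the centralizers, one for each conjugacy class, add up to $1$. Therefore $\epsilon$ is the sum of $(-1)^{\dim s}/\#\mathrm{Stab}(\gamma,s)$ over the finitely many $\G$-orbits of couples $(\gamma,s)$ with $s\in X-Y$ and $\gamma\in\G_s$. Grouping the orbits by the conjugacy class of $\gamma$, we get
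$$
\epsilon=\sum_{\gamma\bmod\G}\epsilon_\gamma,\qquad
\epsilon_\gamma=\sum_{s\in C\bs(X^\gamma-Y^\gamma)}\frac{(-1)^{\dim s}}{\#C_s},
$$
and almost all $\epsilon_\gamma$ vanish. By (\ref{eqOrb}), $\epsilon_\gamma$ is the alternating sum of the dimensions of the abutment of (\ref{eqSS}) for $B=\cN C$.

If $p$ divides the order of $\gamma$, then $\cT^\gamma$ is contractible by Lemma \ref{lemContr}. So the abutment vanishes, and $\epsilon_\gamma=0$.

Suppose $\gamma$ is $p$-regular. If $P$ contains $\gamma$ but not $G_\gamma$, then by (P) the group $C\cap U_P$ is the intersection of $\G$ with the unipotent radical of a proper parabolic subgroup of $G_\gamma$. It is thus an infinite nilpotent normal subgroup of $C\cap P$. By (L1) and (L3), the summands of $E^1$ attached to such $P$ have dimension zero. The remaining $P$ contain $G_\gamma$, and are finite in number. By (L2), the $C$-class of such a $P$ contributes $[C:C\cap P]\,\beta_j(C)$ to $\dim E^1_{r(P),j}$. Hence $E^1$ has finite total dimension, and
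\begin{equation}\label{eqSecond}
\epsilon_\gamma=\co(C)\sum_{P\supset G_\gamma}(-1)^{r(P)}=(-1)^{a(G_\gamma)-a(G)}\co(\G[\gamma,G_\gamma]).
\end{equation}

\emph{Step 3.} Let $\psi(P)$ be the sum in the theorem for the group $\G[P]$. By Lemma \ref{lemLift} and (L2),
\begin{equation}\label{eqPsi}
\psi(P)=\sum_{(\gamma,Q)\bmod\G}\co(\G[\gamma,Q])\cdot\#\{\G\text{-conjugates of }P\text{ containing }Q\}.
\end{equation}
For $P\neq G$ this sum has finitely many non-zero terms, by induction. Every $Q\neq G_\gamma$ lies in some $P\neq G$, by Lemma \ref{lemCone}. The pairs with $Q=G_\gamma$ give finitely many non-zero terms by (\ref{eqSecond}). So $\psi(G)$ is a finite sum too.

Now (\ref{eqPsi}), Lemma \ref{lemCone} and Step 2 give
$$
\sum_{P\bmod\G}(-1)^{r(P)}\psi(P)=\sum_{\gamma\bmod\G}\epsilon_\gamma=\epsilon.
$$
Compare this with (\ref{eqFirst}). Since $\psi(P)=\chi(\G[P])$ for $P\neq G$, we conclude that $\psi(G)=\chi(\G)$.
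\end{proof}

\begin{rem}\label{remSharp}
The theorem is false without (\ref{eqStar}). Let $G=D^\times/\mathbb{G}_m$, where $D$ is a division algebra of degree $p$, and let $S$ consist of one ramified place. The $S$-arithmetic subgroups are then the finite subgroups. As $D$ is cyclic, $G(F)$ has a subgroup $\G$ of order $p$. For this group the two sides of the formula are $1$ and $1/p$.
\end{rem}

\begin{rem}
If $\#S\geq2$ and $a(Q)>0$, then an $S$-arithmetic subgroup of $M_Q$ has infinite center. By (L3), only the terms with $\gamma$ elliptic and $Q=G_\gamma$ survive. This is the shape of the trace formula conjectured by Gross \cite[Conj.~5.2]{Gross}. For $\#S=1$ the other terms do contribute.
\end{rem}

\section{Quotients by unit groups of orders}

We return to the setting of the introduction. Thus $S=\{\infty\}$, $\G=\La^\times$, and $G$ is the multiplicative group of $D$, which satisfies (\ref{eqStar}). Write $D_x=D\otimes F_x=\M_{m_x}(\Delta_x)$, where $\Delta_x$ is a division algebra of degree $e_x=n/m_x$ with uniformizer $\Pi_x$. If $m_\infty=1$, then $\cB$ is a point, so we assume $m_\infty\geq2$. Since $\G$ acts on the contractible complex $\cB$ with finite stabilizers, $\chi(\G\bs\cB)=\chi(\G)$.

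A hereditary order in $D_x$ is the ring of elements preserving a chain of lattices $I_0\supsetneq I_1\supsetneq\dots\supsetneq I_r=I_0\Pi_x$ in $\Delta_x^{m_x}$; see \cite[\S39]{Reiner}. The lengths of the successive quotients form its \emph{invariant} $\bff=(f_1,\dots,f_r)\in\Par(m_x)$. The order is maximal when $r=1$. For $x=\infty$, such a chain defines an $(r-1)$-simplex of $\cB$.

For $x\neq\infty$ let $\La_x=\La\otimes_A\cO_x$. Let $R$ be the finite set of $x\neq\infty$ with $\La_x\not\cong\M_n(\cO_x)$. Put
$$
K=\prod_{x\neq\infty}\La_x^\times,\qquad \Cl=\A^\times/F^\times F_\infty^\times\Nr(K),
$$
and let $\nu:G(\A)\to\Cl$ be induced by the reduced norm. The group $\Cl$ is finite. By Eichler's norm theorem and strong approximation,
\begin{equation}\label{eqSA}
\ker(\nu)=G(F)\,K\,G(F_\infty).
\end{equation}
If $\La$ is hereditary, then $\Nr(\La_x^\times)=\cO_x^\times$, so $\Cl=\mathrm{Pic}(A)$.

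\begin{notn}
Let $F^{(d)}=\F_{q^d}F$, with zeta function $\zeta_d$ and with $h_d$ divisor classes of degree zero. Thus $\#\mathrm{Pic}(A)=h_1\deg(\infty)$. For a place $x$ put
$$
c_x=\gcd(d,\deg(x)),\qquad b_x=d/c_x,\qquad t_x=\gcd(b_x,e_x).
$$
There are $c_x$ places of $F^{(d)}$ above $x$. At each of them the residue field has $q_x^{b_x}$ elements, and $D\otimes F^{(d)}$ has local index $e_x/t_x$.

Call a pair of positive integers $(d,k)$ \emph{admissible} if $kt_x/e_x\in\Z$ for all $x$. Equivalently, the index of $D\otimes F^{(d)}$ divides $k$. There is then a unique right $D\otimes F^{(d)}$-module $V_{d,k}$ of dimension $nk$ over $F^{(d)}$. Its endomorphism algebra $E_{d,k}$ is central simple of degree $k$ over $F^{(d)}$. Define
\begin{align*}
Z(d,k)&=\frac{h_d}{q^d-1}\,\zeta_d(-1)\zeta_d(-2)\cdots\zeta_d(1-k),\\
\omega(d,k)&=(-1)^{kt_\infty/e_\infty-1}\deg(\infty)\,[k-1]_{q_\infty^d}\,Z(d,k),
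\end{align*}
except that $\omega(d,k)=0$ if $(d,k)$ is not admissible or $\gcd(d,\deg(\infty))>1$. For variables $z_{x,1},\dots,z_{x,r}$, define
$$
W_x(d,k)=\Bigg([k]_{q_x^{b_x}}\sum_{(g_{ij})}\ \prod_{i=1}^r\prod_{j=1}^{t_x}
\frac{z_{x,i}^{\,g_{ij}b_x/t_x}}{[g_{ij}]_{q_x^{b_xe_x/t_x}}}\Bigg)^{c_x}.
$$
The sum is over the $r\times t_x$ matrices of non-negative integers whose entries add up to $kt_x/e_x$. We abbreviate $z_x^{\bff}=\prod_iz_{x,i}^{f_i}$; when we extract the coefficient of this monomial, we take $r=\ell(\bff)$. For $d|n$, let $w_x(d,\bff)$ be the coefficient of $z_x^{\bff}$ in $W_x(d,n/d)$. Finally, $N_d$ is the number of monic irreducible polynomials of degree $d$ over $\F_q$ with non-zero constant term.
\end{notn}

We normalize Haar measures as follows. Consider a central simple algebra of degree $k$ and index $e$ over a local field whose residue field has $y$ elements. We give the unit group of a hereditary order with invariant $(g_1,\dots,g_r)$ the volume
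\begin{equation}\label{eqVol}
[g_1]_{y^e}\cdots[g_r]_{y^e}\big/[k]_y.
\end{equation}
This is consistent, because the index of this group in the units of a maximal order is the number $[k/e]_{y^e}/\prod[g_i]_{y^e}$ of flags of the given shape. Adelic groups carry the product measures.

Let $E=E_{d,k}$ and $E_\A=E\otimes_F\A$. The \emph{mass formula} states that each fibre of the surjection $\deg\circ\Nr:E^\times\bs E_\A^\times\to\Z$ has volume $Z(d,k)$, where degrees are taken over $\F_{q^d}$. This is the explicit form of Weil's theorem \cite{Weil} that $\SL_1(E)$ has Tamagawa number $1$; the factor $h_d/(q^d-1)$ is the volume of the idele classes of degree zero. Compare \cite{DvG} and \cite[Thm.~3.1]{WY}. Regarding $\pi$ as an idele supported at $\infty$, we get
\begin{equation}\label{eqMass}
\Vol(E^\times\pi^\Z\bs E_\A^\times)=k\deg(\infty)\,Z(d,k).
\end{equation}

Next we classify, up to $G(F)$-conjugacy, the pairs $(\gamma,Q)$ with $\gamma\in G(F)$ $p$-regular and $Q$ parabolic in $G_\gamma$. View $G(F)$ as the automorphism group of the right $D$-module $D$. Then $D=\bigoplus_\varphi\ker\varphi(\gamma)$, where $\varphi$ runs through the monic irreducible polynomials over $\F_q$ with $\varphi(0)\neq0$. After fixing a root of each $\varphi$, the summand $\ker\varphi(\gamma)$ becomes a $D\otimes F^{(\deg\varphi)}$-module. The centralizer of $\gamma$ is the product of the automorphism groups of these modules, and is connected. The subgroup $Q$ is the stabilizer of a flag of submodules in each summand, with graded pieces of the form $V_{d,k}$.

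Hence the conjugacy classes are in bijection with \emph{types}. A type $\tau$ assigns to each $\varphi$ a finite, possibly empty, sequence of admissible pairs $(\deg\varphi,k)$, such that the list $(d_j,k_j)_j$ of all these pairs satisfies $\sum_jd_jk_j=n$. For each $\tau$ fix a representative $(\gamma,Q)$, and identify $M_Q$ with a Levi subgroup
$$
L=\prod_jE_{d_j,k_j}^\times\subset Q.
$$
On the $j$-th factor, the reduced norm of $D$ is the reduced norm of $E_{d_j,k_j}$ followed by the norm from $F^{(d_j)}$ to $F$. By class field theory,
\begin{equation}\label{eqCFT}
\nu(L(\A))\text{ contains the class of each idele of degree divisible by }d_j.
\end{equation}

\begin{lem}\label{lemGlobal}
Let $K'\subset L(\A_f)$ be a compact open subgroup with $\nu(K')=1$, and let $\fc\in\Cl$. Put $\Theta_l=L(F)\cap lK'l^{-1}$. Then
$$
\sum_{\substack{l\in L(F)\bs L(\A_f)/K'\\ \nu(l)=\fc}}\co(\Theta_l)=\frac{\prod_j\omega(d_j,k_j)}{\#\Cl\cdot\Vol(K')}.
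$$
\end{lem}
\begin{proof}
If some $F^{(d_j)}$ has more than one place above $\infty$, then $\Theta_l$ has infinite center, and both sides vanish by (L3). So assume that all $d_j$ are prime to $\deg(\infty)$.

Let $L^0\subset L(F_\infty)$ be the subgroup on which the reduced norms of all the factors are units. It contains $\Theta_l$, by the product formula. It acts on the product of the buildings of the factors, with a closed chamber as a strict fundamental domain. By (\ref{eqOrb}),
$$
\co(\Theta_l)=\Vol(\Theta_l\bs L^0)\sum_s\frac{(-1)^{\dim s}}{\Vol(L^0_s)},
$$
where $s$ runs through the faces of the chamber.

The last sum is a product over $j$. Consider a factor $E_{d,k}$, and put $y=q_\infty^d$, $e=e_\infty/t_\infty$, $m=k/e$. Its chamber has $m$ vertices, and the faces containing a given vertex correspond to the elements of $\Par(m)$. By (\ref{eqVol}), the sum for this factor is
$$
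\sum_{\bp\in\Par(m)}(-1)^{\ell(\bp)-1}\frac{m}{\ell(\bp)}\,\frac{[k]_y}{\prod_i[p_i]_{y^e}}
=\frac{(-1)^{m-1}[k]_y}{y^{em}-1}=(-1)^{m-1}[k-1]_y.
$$
The first equality is \cite[Lem.~2.7]{Pap}.

Let $\Omega$ be the product of the subgroups $\pi^\Z$ of the factors of $L(F_\infty)$. Then $L^0$ is a subgroup of index $\prod k_j$ in $L(F_\infty)/\Omega$. So the double coset of $l$ defines an open subset of $L(F)\Omega\bs L(\A)$ of volume $\Vol(K')\Vol(\Theta_l\bs L^0)\prod k_j$. The map $\nu:L(\A)\to\Cl$ is surjective by (\ref{eqCFT}), since $d_j$ is prime to $\deg(\infty)$. Its fibres in $L(F)\Omega\bs L(\A)$ therefore have equal volumes, and (\ref{eqMass}) gives
$$
\sum_{\nu(l)=\fc}\Vol(\Theta_l\bs L^0)=\frac{\prod_j\deg(\infty)Z(d_j,k_j)}{\#\Cl\cdot\Vol(K')}.
$$
The three displayed formulas prove the lemma.
\end{proof}

\begin{defn}
For $g\in G(F_x)$, let $K_{x,g}$ be the image of $Q(F_x)\cap g\La_x^\times g^{-1}$ in $L(F_x)$. The \emph{local factor} of $\tau$ at $x$ is
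$$
\lambda_x(\tau)=\sum_g\frac{1}{\Vol(K_{x,g})},
$$
where $g$ runs through the classes in $Q(F_x)\bs G(F_x)/\La_x^\times$ with $g^{-1}\gamma g\in\La_x$.
\end{defn}

This definition and the next lemma apply equally to an order in $D_\infty$. When $\tau$ consists of a single pair $(d,k)$, the computation is essentially that of Wei and Yu \cite{WY}.

\begin{lem}\label{lemLocal}
If $\La_x$ is hereditary with invariant $\bff$, then $\lambda_x(\tau)$ is the coefficient of $z_x^{\bff}$ in $\prod_jW_x(d_j,k_j)$. For any $\La$, the sum $\lambda_x(\tau)$ is finite, and for almost all $x$ it consists of the single term $g=1$, which equals $1$.
\end{lem}
\begin{proof}
Assume $\La_x$ is hereditary. The map $g\mapsto g\La_x$ identifies the cosets $g\La_x^\times$ for which $g^{-1}\gamma g\in\La_x$ with the $\gamma$-stable right $\La_x$-lattices $I\subset D_x$ isomorphic to $\La_x$. The idempotents of $\F_q[\gamma]$ decompose such a lattice. Intersecting with the flags, we get graded pieces $I_j\subset V_{d_j,k_j}\otimes_FF_x$, which are lattices over $\La_x\otimes_{\F_q}\F_{q^{d_j}}$. These orders are hereditary, since their radicals are obtained from that of $\La_x$ by extension of scalars. Thus the $I_j$ are projective, and the filtrations split. It follows that the $Q(F_x)$-orbits of the lattices $I$ correspond to the tuples of isomorphism classes $(I_j)$ with $\bigoplus I_j\cong\La_x$ over $\La_x$, and that $K_{x,g}=\prod_j\Aut(I_j)$.

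Now fix one pair $(d,k)$, and drop the subscript from $b_x,c_x,e_x,t_x$. The quotient of $\La_x$ by its radical is $\prod_{i=1}^r\M_{f_i}(\kappa)$, where $\#\kappa=q_x^e$. The order $\La_x\otimes\F_{q^d}$ is a product of $c$ orders, one for each place above $x$. Each of these has semisimple quotient $\prod_{i=1}^r\M_{f_i}(\kappa')^t$, where $[\kappa':\kappa]=b/t$.

A lattice over such a factor is projective, so it is determined by the multiplicities of the $rt$ simple modules in its quotient by the radical. These form an arbitrary $r\times t$ matrix of non-negative integers. We record three properties.
\begin{itemize}
\item An indecomposable lattice spans a simple module. So the lattice spans the corresponding component of $V_{d,k}\otimes_FF_x$ exactly when the entries add up to $kt/e$.
\item Its endomorphism ring is hereditary, with invariant formed by the non-zero entries. So (\ref{eqVol}) gives the volume of its automorphism group.
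\item On restriction to $\La_x$, the multiplicity of the $i$-th simple module is $b/t$ times the sum of the $i$-th row.
\end{itemize}
Consequently $W_x(d,k)$ is the sum, over all classes of lattices in $V_{d,k}\otimes_FF_x$, of the inverse volume of the automorphism group times the monomial recording the multiplicities over $\La_x$. For $\La_x$ itself this monomial is $z_x^{\bff}$. This proves the first claim.

If $\La_x\cong\M_n(\cO_x)$, then $r=t=1$, so there is one double coset, and it contributes $1$. It is the coset of $g=1$ when $\gamma\in\La_x$, which holds for almost all $x$. Finiteness in general follows because $\La_x^\times$ has finite index in the unit group of a maximal order.
\end{proof}

\begin{thm}\label{thmMain}
Let $\La$ be any $A$-order in $D$.
\begin{enumerate}
\item We have
$$
\chi(\G\bs\cB)=\frac{1}{\#\Cl}\sum_\tau\ \prod_j\omega(d_j,k_j)\prod_{x\neq\infty}\lambda_x(\tau),
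$$
where $\tau$ runs through the finite set of types.
\item If $\La$ is hereditary, with invariants $\bff_x$, then $h_1\deg(\infty)\,\chi(\G\bs\cB)$ is the coefficient of $u^n\prod_{x\in R}z_x^{\bff_x}$ in
$$
\prod_{d\geq1}\Big(1-\sum_{k\geq1}\omega(d,k)\prod_{x\in R}W_x(d,k)\,u^{dk}\Big)^{-N_d}.
$$
If $\La$ is maximal, one may set $z_{x,1}=1$ and take the coefficient of $u^n$.
\item If $\La$ is hereditary and $D$ is a division algebra, then
$$
\chi(\G\bs\cB)=\frac{1}{h_1\deg(\infty)}\sum_{d|n}N_d\,\omega(d,n/d)\prod_{x\in R}w_x(d,\bff_x).
$$
\end{enumerate}
\end{thm}
\begin{proof}
We compute the part of the sum in Theorem \ref{thmGen} which comes from a type $\tau$. The $\G$-pairs of this type are the pairs $g^{-1}(\gamma,Q)g$ with $g\in G(F)$ and $g^{-1}\gamma g\in K$. The stabilizer of $(\gamma,Q)$ in $G(F)$ is $Q(F)$. By (\ref{eqSA}), the conjugacy classes of these $\G$-pairs therefore correspond to the classes
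$$
g\in Q(F)\bs G(\A_f)/K\quad\text{with}\quad\nu(g)=1,\quad g^{-1}\gamma g\in K.
$$
The group attached to $g$ is the image of $Q(F)\cap gKg^{-1}$ in $L(F)$.

Fix a double coset $Q(\A_f)gK$ with $g^{-1}\gamma g\in K$, and let $K_g=\prod_xK_{x,g_x}$. Note that $\nu(K_g)=1$. Since $U_Q(F)$ is dense in $U_Q(\A_f)$, the classes $Q(F)lgK$ contained in this double coset are indexed by $l\in L(F)\bs L(\A_f)/K_g$. For the same reason, the group attached to $lg$ is all of $L(F)\cap lK_gl^{-1}$. The condition on $l$ is $\nu(l)=\nu(g)^{-1}$. By Lemma \ref{lemGlobal}, the double coset contributes
$$
\frac{\prod_j\omega(d_j,k_j)}{\#\Cl\cdot\Vol(K_g)}.
$$
The sum of $1/\Vol(K_g)$ over the double cosets is $\prod_x\lambda_x(\tau)$. This proves (1).

The product in (2) has one factor for each polynomial $\varphi$. Expanding this factor as a geometric series gives a sum over all finite sequences of admissible pairs $(\deg\varphi,k)$. So the coefficient of $u^n$ is a sum over types, and (2) follows from (1) and Lemma \ref{lemLocal}. The statement about maximal orders holds because $W_x(d,k)$ is homogeneous of degree $dk/e_x$.

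If $D$ is a division algebra, then it is a simple module over itself. Each type then consists of one polynomial $\varphi$ and one pair $(d,n/d)$. This gives (3).
\end{proof}

In the next theorem $\mu$ is the M\"obius function.

\begin{thm}\label{thmStab}
Assume $D$ is a division algebra and $\La$ is hereditary. The stabilizer in $\G$ of a simplex of $\cB$ is isomorphic to $\F_{q^\delta}^\times$ for some $\delta|n$. The number $\theta_i(\delta)$ of $\G$-orbits of $i$-simplices with this stabilizer is
$$
\frac{m_\infty(q^\delta-1)}{(i+1)h_1}\sum_{\substack{d|n\\ \delta|d}}\frac{\mu(d/\delta)}{d^2}\,Z(d,n/d)\prod_{x\in R}w_x(d,\bff_x)
\sum_{\substack{\bp\in\Par(m_\infty)\\ \ell(\bp)=i+1}}w_\infty(d,\bp).
$$
\end{thm}
\begin{proof}
The reduced norms of elements of $\G$ lie in $\F_q^\times$. So an element of $\G$ which stabilizes a simplex $s$ preserves each lattice in a chain defining $s$. Hence $\G_s$ is the unit group of the intersection of $\La$ with a hereditary order in $D_\infty$. This intersection is a finite ring without zero divisors, so it is a field $\F_{q^\delta}$. As $F^{(\delta)}$ embeds in $D$, we have $\delta|n$.

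Let $n=dk$. By M\"obius inversion, it suffices to prove
\begin{equation}\label{eqInv}
(i+1)\,e_\infty\,d\sum_{\substack{\delta|n\\ d|\delta}}\frac{\theta_i(\delta)}{q^\delta-1}
=\frac{k}{h_1}Z(d,k)\prod_{x\in R}w_x(d,\bff_x)\sum_{\ell(\bp)=i+1}w_\infty(d,\bp).
\end{equation}
If $(d,k)$ is not admissible, then $F^{(d)}$ does not embed in $D$, and $W_x(d,k)=0$ for some $x\in R\cup\{\infty\}$. So both sides vanish. Otherwise, choose $\gamma\in D^\times$ with $\F_q[\gamma]\cong\F_{q^d}$, and let $E=E_{d,k}$ be its centralizer.

Fix $\bp$, and let $K^+=K\times K_\bp$, where $K_\bp$ is the unit group of a hereditary order in $D_\infty$ with invariant $\bp$. For $\fc\in\Cl$ put
$$
\Phi_\bp(\fc)=\sum_g\frac{1}{\#(E^\times\cap gK^+g^{-1})},
$$
where $g$ runs through the classes in $E^\times\pi^\Z\bs G(\A)/K^+$ with $\nu(g)=\fc$ and $g^{-1}\gamma g\in K^+$. A double coset $E_\A^\times gK^+$ with $g^{-1}\gamma g\in K^+$ contributes to this sum
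$$
\Vol\{l\in E^\times\pi^\Z\bs E_\A^\times\mid\nu(lg)=\fc\}\big/\Vol(E_\A^\times\cap gK^+g^{-1}).
$$
Hence $\Phi_\bp$ is invariant under translation by $\nu(E_\A^\times)$. Moreover, (\ref{eqMass}) and Lemma \ref{lemLocal} give
\begin{equation}\label{eqTotal}
\sum_{\fc\in\Cl}\Phi_\bp(\fc)=k\deg(\infty)Z(d,k)\,w_\infty(d,\bp)\prod_{x\in R}w_x(d,\bff_x).
\end{equation}

We claim that $\Phi_\bp$ is constant. Let $x\neq\infty$. In a basis adapted to the chain of lattices, the scalar matrix $\Pi_x$ normalizes $\La_x$. Right multiplication by this matrix shows that $\Phi_\bp$ is invariant under the class of an idele of degree $m_x\deg(x)$. In view of (\ref{eqCFT}), it is enough to find, for each prime $\rho|d$, a place $x\neq\infty$ with $\rho\nmid m_x\deg(x)$.

Since $D$ is a division algebra, $n$ is the least common multiple of the $e_x$. So $\rho\nmid m_x$ for some $x$. As the local invariants of $D$ add up to zero, there are at least two such places, and we can take $x\neq\infty$. Admissibility says that $kt_x/e_x=m_xt_x/(b_xc_x)$ is an integer. Since $t_x|b_x$, this forces $c_x|m_x$, and therefore $\rho\nmid\deg(x)$. This proves the claim. Dividing (\ref{eqTotal}) by $\#\Cl=h_1\deg(\infty)$, we see that $\sum_\bp\Phi_\bp(1)$ is the right side of (\ref{eqInv}).

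On the other hand, by (\ref{eqSA}), $\Phi_\bp(1)$ counts the $\G$-orbits of couples consisting of a chain of lattices with invariant $\bp$, taken modulo $\pi^\Z$, and a $D^\times$-conjugate of $\gamma$ in $\G$ which preserves the chain. Each orbit is weighted by the reciprocal of the order of its stabilizer. An $i$-simplex $s$ comes from $(i+1)e_\infty$ chains modulo $\pi^\Z$. By the Skolem-Noether theorem, $\G_s\cong\F_{q^\delta}^\times$ contains $d$ conjugates of $\gamma$ if $d|\delta$, and none otherwise. Each resulting couple has stabilizer $\G_s$. So $\sum_\bp\Phi_\bp(1)$ is also the left side of (\ref{eqInv}).
\end{proof}

\begin{cor}\label{corRat}
Let $A=\F_q[T]$, let $D$ be a division algebra split at $\infty$, and let $\La$ be maximal. Assume $D_x$ is a division algebra for all $x\in R$. Then, for any $n$,
$$
\chi(\G\bs\cB)=\sum_dN_d\,d^{\#R}\,\frac{(-1)^{n/d-1}}{[n/d]_{q^d}}\prod_{x\in R}[n/d-1]_{q_x^d},
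$$
where $d$ runs through the divisors of $n$ which are prime to $\deg(x)$ for all $x\in R$.
\end{cor}
\begin{proof}
Let $n=dk$. Here $Z(d,k)=1/([k-1]_{q^d}[k]_{q^d})$. For $x\in R$ we have $t_x=b_x$ and $kt_x/e_x=1/c_x$. So $w_x(d,\bff_x)$ is $d\,[k-1]_{q_x^d}$ if $c_x=1$, and is $0$ otherwise. Now apply Theorem \ref{thmMain}(3).
\end{proof}

For prime $n$ we have $N_1=q-1$ and $N_n=(q^n-q)/n$, and we recover the formula of \cite[Thm.~3.13]{Pap}. Corollary \ref{corRat} belongs to the range which, through the Jacquet-Langlands correspondence, is covered by \cite{DF}.

\begin{example}
In Corollary \ref{corRat}, let $R$ consist of two places of degree $1$. Theorem \ref{thmStab} becomes
$$
\theta_i(\delta)=\frac{n(q^\delta-1)}{(i+1)(q^n-1)}\sum_{\substack{d|n\\ \delta|d}}\mu(d/\delta)
\sum_{\substack{\bp\in\Par(n/d)\\ \ell(\bp)=i+1}}\frac{[n/d]_{q^d}}{[p_1]_{q^d}\cdots[p_{i+1}]_{q^d}}.
$$
In particular, $\G\bs\cB$ has exactly $n$ vertices, all with stabilizer $\F_{q^n}^\times$. This extends \cite[Thm.~3.19]{Pap} to composite $n$. For $n=4$, the case singled out in \cite[Rem.~3.16]{Pap}, we get $\chi(\G\bs\cB)=1+2q^2-q^3$. If moreover $q=2$, the quotient has $4$, $10$, $28$ and $21$ simplices of dimensions $0$, $1$, $2$ and $3$.
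\end{example}

\begin{example}
Let $A=\F_q[T]$. Let $\La_0$ be a maximal order in a division algebra of degree $3$ ramified at exactly two finite places $x,y$, both of degree $1$. Take $\La=\M_2(\La_0)$, so that $\G=\GL_2(\La_0)$ and $\G\bs\cB$ is an infinite complex of dimension $5$. Put $v_{d,k}=\omega(d,k)W_x(d,k)W_y(d,k)$, evaluated at $z_{x,1}=z_{y,1}=1$. The admissible pairs with $dk\leq6$ give
\begin{gather*}
v_{1,3}=\frac{[2]_q}{q^3-1},\qquad v_{3,1}=\frac{9}{q^3-1},\qquad v_{1,6}=-\frac{[6]_q}{([2]_{q^3})^2},\\
v_{2,3}=\frac{[2]_{q^2}}{q^6-1},\qquad v_{3,2}=-\frac{9(q^3+2)^2}{[2]_{q^3}},\qquad v_{6,1}=\frac{9}{q^6-1}.
\end{gather*}
In the coefficient of $u^6$ in Theorem \ref{thmMain}(2) all the denominators cancel, and
$$
\chi(\G\bs\cB)=1-q(q-2)(q^2-1).
$$
\end{example}

\begin{rem}
By Harder's vanishing theorem \cite{Harder77}, the rational cohomology of $\G$ is concentrated in degrees $0$ and $m_\infty-1$. So Theorem \ref{thmMain} determines all the Betti numbers of $\G\bs\cB$. The top one is $(-1)^{m_\infty-1}(\chi(\G\bs\cB)-1)$.
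\end{rem}

\end{document}
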